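\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\centerline{\bf IMPACT OF ISOBARIC ANALOG ENERGIES}
\centerline{\bf ON ELECTROWEAK TESTS WITH ATOMIC PARITY VIOLATION}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip
\centerline{\bf ABSTRACT}
\medskip
\begin{quote}
In heavy atoms, the attainable accuracy of $\sin^2\theta$ from isotope ratios of parity-violating amplitudes is limited by the neutron distribution. We show that the amplitude and the energy of the isobaric analog state contain almost the same integral over that distribution, so that a measured energy can replace the calculated neutron skin. The dependence on the neutron radius then cancels in first order. The main remaining input is an isospin-breaking energy $\Delta$, with $|\delta\sin^2\theta|/\sin^2\theta\simeq0.8\,Z\alpha R\,|\delta\Delta|$ for a nucleus of radius $R$. If $\Delta$ is known to 0.1 MeV, the accuracy of fits to mirror nuclei, the nuclear error in $\sin^2\theta$ is $(2\hbox{--}4)\times10^{-4}$ in nine chains from cesium to radium, two to eight times below the standard estimates. These figures assume an error common to the isotopes, and roughly double in the least favorable case. Consequences for the parameter $S$ and for new gauge bosons are also given.
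\end{quote}
\newpage

Forty years ago it was pointed out \cite{DFK} that the calculation of electronic structure drops out of the ratio of atomic parity violation (APV) amplitudes for two isotopes. It soon emerged \cite{FPW,PFW,CV} that the ratio is instead very sensitive to the distribution of neutrons in the nucleus.

The implications for electroweak physics were assessed by Rosner \cite{JLR}. The weak charge $Q_W$ of one isotope measures \cite{MR} the Peskin-Takeuchi parameter $S$ \cite{PT}, while a ratio measures $\sin^2\theta$. He set a target of $\pm0.0004$ for the latter. He concluded that nuclear uncertainties would allow only about 1\% ($\pm0.002$) in lead and 0.5\% in cesium.

Brown, Derevianko, and Flambaum \cite{BDF} later reduced earlier error estimates \cite{DP} by using the correlation between the skins of different isotopes. Their errors for nine chains correspond to $\delta\sin^2\theta$ between 0.0005 and 0.0026, and their skins are also the input of Ref.~\cite{Via}. Ratios have now been measured in ytterbium \cite{Yb}, giving $\sin^2\theta=0.258\pm0.052$ \cite{EK}. The skin is still regarded as the main theoretical limitation \cite{Sm}. Recent proposals reduce it by turning to lighter elements, tin \cite{Sn} and highly charged calcium \cite{Ca}.

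Here we remove the skin from the analysis by means of the Coulomb displacement energy. It has long been known that this energy probes the radius of the neutron excess, and that other isospin-breaking effects complicate its interpretation \cite{NS,AHKS,RCS}. Calibration of APV by a second measurement has been discussed for parity-violating electron scattering \cite{HPSM}. To our knowledge the direct relation between the APV and Coulomb integrals, the bound on its remainder, and the resulting electroweak error formulas are new.

We first fix notation, compare the two integrals, and derive the sum rule which connects them with the analog state. Next we collect the available information on isospin breaking. The results are then applied in turn to absolute measurements, isotope ratios, and new gauge bosons. Units have $\hbar=c=1$.

Write $Q_W=\rho\,(Z-N-4Z\bar x)$, where $\bar x\simeq0.232$ is $\sin^2\theta$ with radiative corrections absorbed. The electric charge density operator $\hat\rho_{\rm ch}$ is the sum of an isoscalar and the third component $\hat\rho_3$ of an isovector. With the strange-quark density neglected, the weak charge density is $\rho\,(2\hat\rho_3-4\bar x\hat\rho_{\rm ch})$. We define spherically averaged densities of charge and of neutron excess, each normalized to unity, by
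\begin{equation}
\av{\hat\rho_{\rm ch}}=Z\rho_c(r)~,\qquad -2\av{\hat\rho_3}=(N-Z)\rho_e(r)~.
\end{equation}
Averages over these and over the neutron density $\rho_n$ carry subscripts $c$, $e$, and $n$. As in Ref.~\cite{BDF}, we regard $\rho_c$ as known. A change of the neutron density then gives $(N-Z)\,\delta\rho_e=N\delta\rho_n$.

The nuclear-spin-independent amplitude is a product of three factors \cite{PFW,Via}. One is an atomic factor common to the isotopes, and one is a normalization fixed by $\rho_c$. The third is the integral of the weak density with the electronic $s_{1/2}$--$p_{1/2}$ transition density $f(r)$, where $f(0)=1$. After division by $\av f_c$, this integral is
\begin{equation}\label{Qt}
\tilde Q=-\rho\left[(N-Z)\,q+4Z\bar x\right]~,\qquad q\equiv\av f_e/\av f_c~.
\end{equation}
If $\bar x$ and every $q$ are multiplied by one number and $\rho$ is divided by it, no amplitude changes. Further isotopes or transitions of the same element therefore cannot substitute for outside information on $q$.

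Let $V(r)>0$ be the Coulomb energy of a unit positive charge in the field of $Z\rho_c$. We neglect atomic binding and screening energies, which are tiny compared with $V$ in the nucleus. The radial Dirac equations for the $s_{1/2}$ components $(g,h)$ and the $p_{1/2}$ components $(H,G)$ of an electron of mass $m$ are
\begin{align}
g'&=-(V+2m)h~,&(r^2h)'&=r^2Vg~,\nonumber\\
G'&=-VH~,&(r^2H)'&=r^2(V+2m)G~,\label{Dirac}
\end{align}
with $g(0)=G(0)=1$ and $f=gG+hH$. When $f$ is differentiated, the terms containing $V$ and $m$ cancel in pairs, leaving
\begin{equation}\label{fp}
f'=-4hH/r~.
\end{equation}
Thus $f$, like $V$, falls steadily through the nucleus. To compare them we define
\begin{equation}\label{kdef}
k\equiv\frac{\av{rf'}_n}{\av f_c\,\av{rV'}_n}~,\qquad
\phi(r)\equiv\frac{f(r)}{\av f_c}-kV(r)~,
\end{equation}
where $k$ is evaluated once, with a reference neutron density. Then, identically,
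\begin{equation}\label{qV}
q=1+k\left(\av V_e-\av V_c\right)+\eta~,\qquad \eta\equiv\av\phi_e-\av\phi_c~.
\end{equation}
A dilation $r\to(1+\epsilon)r$ of the neutrons changes $\av\phi_n$ by $\epsilon\av{r\phi'}_n$, which is zero by (\ref{kdef}). Hence $\eta$ {\it has no first-order dependence on the neutron radius}, for any charge distribution and to all orders in $Z\alpha$.

What makes (\ref{qV}) useful is that $\phi$ is also nearly flat point by point. Take the uniformly charged sphere used in Ref.~\cite{BDF}, with rms radius $r_c$ and $R=(5/3)^{1/2}r_c$. Put $y=r/R$ and $\mu=mR/Z\alpha$; all nuclei considered below have $\mu\le0.043$. In lowest order $g=G=1$, and (\ref{Dirac}) gives $h=Z\alpha w/2$ and $H=h+2mr/3$. Here $w=y-y^3/5$ for $y\le1$ and $w=1-1/(5y^2)$ for $y\ge1$. It follows that
\begin{equation}\label{slopes}
-f'=\frac{(Z\alpha)^2}{R}\left(\frac{w^2}{y}+\frac43\mu w\right)~,\qquad
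-V'=\frac{Z\alpha}{R^2}\,v~,\qquad v\equiv\min(y,y^{-2})~.
\end{equation}
For $\mu=0$ and $y\le1$ this integrates to the familiar polynomial for $f$ \cite{FPW,Via}. With a uniform reference density of radius $R$ one has $\av{w^2}=232/525$, $\av{yw}=18/35$, and $\av{yv}=3/5$, so that
\begin{equation}\label{k}
k=\frac{232}{315}\,Z\alpha R+\frac87\,mR^2~.
\end{equation}
Higher orders hardly alter this value. At $\mu=0$, a second iteration of (\ref{Dirac}) multiplies $\av{rf'}$ by $1-0.260(Z\alpha)^2$, while $\av f_c=1-0.259(Z\alpha)^2$.

In lowest order, (\ref{slopes}) and (\ref{k}) give
\begin{equation}
-\phi'=\frac{(Z\alpha)^2}{R}\,(a+\mu b)~,\qquad
a=\frac{w^2}{y}-\frac{232}{315}\,v~,\qquad b=\frac43\,w-\frac87\,v~.
\end{equation}
Inside the nucleus, $a$ rises from zero to 0.0833 at $y^2=0.228$ and then falls to $-0.0965$ at $y=1$. Similarly $b$ rises to 0.062 at $y^2=5/21$ and falls to $-0.076$. Both then increase, reaching 0.070 and 0.268 at $y=1.15$. Therefore
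\begin{equation}\label{bound}
|\phi'|\le0.10\,(Z\alpha)^2/R\quad(r\le1.15R)~,\qquad
|f'(R)|\ge0.64\,(Z\alpha)^2/R~.
\end{equation}
Now let the neutrons be rearranged in any way within $r\le1.15R$, through a mean radial distance $d$. The change in $\av\phi_n$ is at most $0.10(Z\alpha)^2d/R$, whereas small displacements at the surface change $\av f_n$ by at least $0.64(Z\alpha)^2d/R$. The worst-case sensitivity is thus reduced more than sixfold, with no assumption about the shape of the rearrangement. Farther out the cancellation weakens, though $|\phi'|<|f'|$ still holds.

A rounded surface improves the cancellation. For densities proportional to $1-t^2$, with $t=(5/7)^{1/2}y\le1$ so that $r_c$ is unchanged, the same steps give at $\mu=0$
\begin{equation}\label{para}
\frac{f'}{V'}=8\sqrt{\frac75}\;Z\alpha R\;
\frac{(5/8-t^2/4+3t^4/56)^2}{5-3t^2}~.
\end{equation}
A dilation samples this ratio with weight $t^4(1-t^2)(5-3t^2)$ and yields $k=0.729\,Z\alpha R$, about 1\% below the first term of (\ref{k}). A change of surface thickness, $\delta\rho_n\propto\nabla^2\rho_n$, has weight $t^4(5-3t^2)$ and yields $0.756\,Z\alpha R$. Only 4\% of its effect on $q$ is left in $\eta$, compared with 15\% for a sharp edge.

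It remains to connect $\av V_e$ with experiment. We use the double commutator familiar from the theory of analog states \cite{AHKS}. Let $T_+$ be the isospin generator which turns neutrons into protons, so that $[T_-,T_+]=N-Z$. Write the nuclear Hamiltonian, without nucleon rest masses, as ${\cal H}={\cal H}_0+U+{\cal H}'$. Here ${\cal H}_0$ is an arbitrary isospin-symmetric Hamiltonian, $U=\int V\hat\rho_{\rm ch}\,d^3r$ contains the same fixed function $V$ as (\ref{Dirac}), and ${\cal H}'$ is the rest. Since $[T_-,[\hat\rho_{\rm ch},T_+]]=-2\hat\rho_3$, in the ground state
\begin{equation}\label{dc}
\av{[T_-,[{\cal H},T_+]]}=(N-Z)\av V_e+\av{[T_-,[{\cal H}',T_+]]}~.
\end{equation}
The density occurring here is exactly the one in (\ref{Qt}), including nucleon form factors, spin-orbit terms, and exchange currents.

Let $T_\pm$ excite states with strengths $s_j^\pm$ at energies $\omega_j^\pm$ above the ground state. Completeness shows that the left side of (\ref{dc}) is $\sum\omega_j^+s_j^++\sum\omega_j^-s_j^-$, and that $N-Z=\sum s_j^+-\sum s_j^-$. Denote by $E$ the energy of the analog state, i.e., the Coulomb displacement energy. Subtracting $(N-Z)E$ from both sides, we obtain $\av V_e=E-\Delta$, where
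\begin{align}
(N-Z)\,\Delta&=\av{[T_-,[{\cal H}',T_+]]}-P~,\label{Delta}\\
P&=\sum_j(\omega_j^+-E)\,s_j^++\sum_j(\omega_j^-+E)\,s_j^-~.
\end{align}
Insertion in (\ref{qV}) and (\ref{Qt}) gives our central relation,
\begin{equation}\label{main}
\tilde Q=Q_W+\rho\,(N-Z)\left[k\left(\av V_c-E+\Delta\right)-\eta\right]~.
\end{equation}

The large direct Coulomb energy is absent from $\Delta$. For point nucleons with proton projectors $p_i$, the double commutator of the Coulomb interaction is
\begin{equation}
\alpha\sum_{i\ne j}\frac{(1-2p_i)\,p_j+t_+^it_-^j}{r_{ij}}~.
\end{equation}
The part of its expectation value which factorizes into one-body densities equals $(N-Z)\av V_e$, and is cancelled by the term $-U$ in ${\cal H}'$. The analog state does not contribute to $P$, and all other strengths vanish in the isospin limit, so $P$ is of second order in isospin breaking. Thus $\Delta$ consists of Coulomb exchange and correlation, charge-dependent nuclear forces, isospin mixing, and small corrections such as vacuum polarization. These terms are at most a few percent of $E$.

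Two published numerical calculations test the ingredients of (\ref{main}). For a uniform sphere, a change $\delta r_n$ in the rms neutron radius gives
\begin{equation}\label{dV}
\delta\av V_e=-\frac{N}{N-Z}\,\frac{3Z\alpha}{5R}\,\frac{\delta r_n}{r_c}~.
\end{equation}
Together with (\ref{k}) this implies $|\delta\tilde Q/\tilde Q|=0.066\,|\delta r_n|/r_c$ in $^{120}$Sn. An atomic calculation with Fermi densities gives the coefficient 0.0672 \cite{Sn}. In $^{208}$Pb, (\ref{dV}) has slope $-5.2$ MeV/fm. Calculations of $E$ with Skyrme and relativistic functionals in the random-phase approximation have slope $-5.0\pm0.2$ MeV/fm against the skin \cite{RCS}. The skin uncertainty of $\pm0.05$ fm adopted in Ref.~\cite{BDF} therefore moves $\av V_e$ by 260 keV, but moves $\Delta$ by only about $10\pm10$ keV.

We now need the uncertainty $\sigma$ of $\Delta$ arising from isospin breaking itself. A density functional with fitted charge-dependent forces reproduces mirror displacement energies with rms deviations of 111 keV for $T=1/2$ and 180 keV for $T=1$ \cite{Bac}. This is about 0.1 MeV per excess neutron; without those forces it is about 0.5 MeV. A calibration which avoids calculated skins is also possible. The error of 0.035 fm in the electroweak measurement of the $^{48}$Ca skin \cite{CREX} corresponds by (\ref{dV}) to 0.14 MeV. In $^{208}$Pb, the whole contribution of charge-dependent forces in Ref.~\cite{RCS} is 0.27 MeV.

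On this basis we take $\sigma=0.1$ MeV as a benchmark. {\it Its validity in heavy nuclei is an assumption, which we have not derived.} The functional of Ref.~\cite{RCS} misses the tin energies by 50--200 keV, although this includes the errors of its own neutron densities. The term $P$ must be calculated for the nucleus in question, and so must the quadrupole Coulomb energy in deformed nuclei. All errors below scale linearly with $\sigma$, and we shall give the values at which the advantage for isotope ratios is lost.

For an absolute measurement, $\partial Q_W/\partial S\simeq-0.0145\,Z$ \cite{JLR}. The nuclear error implied by (\ref{main}) is then
\begin{equation}
\delta S=\frac{(N-Z)\,k\,\sigma}{0.0145\,Z}~.
\end{equation}
This is 0.028 for $^{133}$Cs, 0.056 for $^{213}$Fr, and 0.066 for $^{222}$Ra. The skin errors of Ref.~\cite{BDF}, which are 0.05\%, 0.13\%, and 0.16\% of the amplitudes, correspond to 0.046, 0.12, and 0.16. Errors of atomic theory are additional in both cases.

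For two isotopes with $N_2>N_1$, we hold the measured ratio $\tilde Q_2/\tilde Q_1$ fixed. Linearizing (\ref{Qt}) about $q=1$ gives
\begin{equation}
\frac{(N_1-Z)\,\delta q_1+4Z\,\delta\bar x}{N_1-Z+4Z\bar x}
=\frac{(N_2-Z)\,\delta q_2+4Z\,\delta\bar x}{N_2-Z+4Z\bar x}~.
\end{equation}
Each side also equals the difference of the numerators divided by $N_2-N_1$. Put $\delta q_i=-k\,\delta\Delta_i$, neglecting the small change of $k$ along the chain, which affects the results at the 10\% level or less. We find
\begin{equation}\label{dx}
\frac{\delta\bar x}{\bar x}=-k\left[(1+\nu)\,\delta\Delta_+-\nu\,\delta\Delta_1\right]~,\qquad
\nu\equiv\frac{N_1-Z}{4Z\bar x}~,
\end{equation}
where $\Delta_+\equiv[(N_2-Z)\Delta_2-(N_1-Z)\Delta_1]/(N_2-N_1)$ is the energy per added neutron. An error $\sigma$ common to both isotopes gives $|\delta\bar x|=\bar xk\sigma$. This is the counterpart of the fully correlated errors of Ref.~\cite{BDF}. If $\delta\Delta_+$ and $\delta\Delta_1$ are merely bounded in magnitude by $\sigma$, then
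\begin{equation}\label{worst}
|\delta\bar x|\le(1+2\nu)\,\bar x\,k\,\sigma~.
\end{equation}

\begin{table}
\begin{center}
\caption{Nuclear error in $\sin^2\theta$ from isotope ratios, for $\sigma=0.1$ MeV}
\medskip
{\small
\begin{tabular}{c c c c c c c c c}\hline
 & $A_1,A_2$ & $r_c^{~a)}$ & $k$ & $\nu$ &
\multicolumn{3}{c}{$10^4\,\delta\bar x$} & $\sigma_0^{~c)}$\\
 & & (fm) & (GeV$^{-1}$) & & Common & Eq.~(\ref{worst}) & Earlier$^{~b)}$ & (MeV)\\ \hline
Sn & 116, 124 & 4.65 & 8.7  & 0.34 & 2.0 & 3.4 & $^{d)}$ & \\
Cs & 129, 137 & 4.80 & 9.9  & 0.37 & 2.3 & 4.0 & 5.3  & 0.23\\
Ba & 130, 138 & 4.83 & 10.1 & 0.35 & 2.3 & 4.0 & 5.8  & 0.25\\
Sm & 144, 154 & 5.03 & 11.6 & 0.35 & 2.7 & 4.6 & 10.5 & 0.39\\
Dy & 156, 164 & 5.20 & 12.7 & 0.39 & 3.0 & 5.3 & 6.8  & 0.23\\
Yb & 168, 176 & 5.30 & 13.7 & 0.43 & 3.2 & 5.9 & 25.5 & 0.80\\
Tl & 203, 205 & 5.47 & 16.3 & 0.55 & 3.8 & 7.9 & 18.0 & 0.48\\
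Pb & 204, 208 & 5.49 & 16.6 & 0.53 & 3.8 & 7.9 & 19.3 & 0.50\\
Fr & 209, 221 & 5.63 & 18.0 & 0.43 & 4.2 & 7.8 & 22.0 & 0.53\\
Ra & 210, 222 & 5.64 & 18.2 & 0.42 & 4.2 & 7.8 & 22.3 & 0.53\\ \hline
\end{tabular}}
\end{center}
{\small
$^{a)}$ Representative charge radius for the chain \cite{AM}\\
$^{b)}$ One quarter of the error $\delta{\cal F}$ in the proton coupling, Table II of Ref.~\cite{BDF}\\
$^{c)}$ Common error in $\Delta$ which would reproduce the earlier value\\
$^{d)}$ Not treated in Ref.~\cite{BDF}; see text}
\end{table}

The results are given in Table 1. With a common error, the gain over Ref.~\cite{BDF} ranges from 2.3 in cesium to 8 in ytterbium. Even the bound (\ref{worst}) is below the earlier value in all nine chains. The remainder $\eta$ is not included. It does not respond to the changes of radius on which the earlier errors are based. If those errors were due entirely to surface thickness, the estimate following (\ref{para}) would leave at most $1\times10^{-4}$.

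How much of the gain depends on our benchmark? In cesium, barium, and dysprosium it disappears at a common error of about 0.24 MeV. From ytterbium onward it persists to 0.5--0.8 MeV, which is as large as the error made in mirror nuclei by omitting charge-dependent forces altogether. For the least favorable signs, these thresholds are divided by $1+2\nu$.

In tin, the proton-scattering skins $0.110\pm0.018$ and $0.185\pm0.017$ fm listed in Ref.~\cite{Sn} would give $\delta\bar x=1.0\times10^{-3}$ if their errors were independent. The authors of that work argue for a much smaller uncertainty, at the level of $10^{-4}$ of the isotopic variation. For this pair, that is equivalent to about 0.001 fm in the difference of skins. We do not claim to improve on that figure, or on calcium \cite{Ca}, where the whole correction is small.

Experimental errors in $E$ enter (\ref{dx}) like errors in $\Delta$, with opposite sign. To keep independent errors below half of the ``Common'' entries, one needs each $E$ to 6--10 keV, except in the short lead and thallium chains, which need 2 and 1 keV. For comparison, $E=18.826\pm0.010$ MeV in $^{208}$Pb \cite{RCS}. Radioactive chains would require new charge-exchange measurements. An error of 0.1\% in the charge radius shifts $\av V_c=6Z\alpha/5R$ by about 20 keV or less.

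The strength of isospin breaking can itself be eliminated with a second element. Suppose that $\delta\Delta$ is an arbitrary function of $N/Z$, as it would be for any error in the bulk exchange or charge-dependent terms. The bracket in (\ref{dx}) then depends only on $N_1/Z$ and $N_2/Z$. For two chains $A$ and $B$ sharing these ratios, the errors in the extracted values are proportional to $k_A$ and $k_B$, and they cancel in
\begin{equation}\label{two}
\bar x_*=\frac{k_B\,\bar x_A-k_A\,\bar x_B}{k_B-k_A}~.
\end{equation}
The stable pairs $^{120,124}$Sn and $^{168,174}$Yb nearly meet the condition, with $N/Z=(1.400,1.480)$ and $(1.400,1.486)$. Their weights are 2.7 and $-1.7$, which magnify experimental errors and any surface or shell dependence of $\delta\Delta$. The chief use of (\ref{two}) is therefore as a test for a common error much larger than 0.1 MeV.

Finally, the extra boson $Z_\chi$ of SO(10) adds $0.4(2N+Z)(M_W/M_{Z_\chi})^2$ to $Q_W$ \cite{MR}. In a ratio this is equivalent \cite{JLR} to
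\begin{equation}
\delta\bar x=-0.1\,(3-8\bar x)\,(M_W/M_{Z_\chi})^2~.
\end{equation}
In ytterbium, the mass at which this shift equals the nuclear error rises from 0.54 TeV to 1.5 TeV for the common error of Table 1. Collider searches already exclude a $Z_\chi$ of such a mass. The same factor of 2.8, however, applies to the scale of any contact interaction which alters the ratio of proton and neutron weak charges.

In summary, Eq.~(\ref{main}) expresses the neutron-distribution correction to APV through the charge distribution, a measurable analog energy, an isospin-breaking energy $\Delta$, and a remainder which is insensitive to the neutrons. The numerical gain depends on the accuracy of $\Delta$, which remains to be established in heavy nuclei. A common error of 0.1 MeV limits $\sin^2\theta$ at 0.17\% in lead and 0.10\% in cesium. The corresponding limits were 1\% and 0.5\% in Ref.~\cite{JLR}, and 0.83\% and 0.23\% in Ref.~\cite{BDF}. At that accuracy, nuclear structure would permit the target of $\pm0.0004$ to be approached even in francium and radium, once the atomic measurements become precise enough.

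\begin{thebibliography}{99}
\bibitem{DFK} V. A. Dzuba, V. V. Flambaum, and I. B. Khriplovich, Z. Phys. D {\bf 1}, 243 (1986).
\bibitem{FPW} E. N. Fortson, Y. Pang, and L. Wilets, Phys. Rev. Lett. {\bf 65}, 2857 (1990).
\bibitem{PFW} S. J. Pollock, E. N. Fortson, and L. Wilets, Phys. Rev. C {\bf 46}, 2587 (1992).
\bibitem{CV} B. Q. Chen and P. Vogel, Phys. Rev. C {\bf 48}, 1392 (1993).
\bibitem{JLR} J. L. Rosner, Phys. Rev. D {\bf 53}, 2724 (1996), hep-ph/9507375.
\bibitem{MR} W. J. Marciano and J. L. Rosner, Phys. Rev. Lett. {\bf 65}, 2963 (1990).
\bibitem{PT} M. E. Peskin and T. Takeuchi, Phys. Rev. Lett. {\bf 65}, 964 (1990).
\bibitem{BDF} B. A. Brown, A. Derevianko, and V. V. Flambaum, Phys. Rev. C {\bf 79}, 035501 (2009), arXiv:0804.4315.
\bibitem{DP} A. Derevianko and S. G. Porsev, Phys. Rev. A {\bf 65}, 052115 (2002).
\bibitem{Via} A. V. Viatkina, D. Antypas, M. G. Kozlov, D. Budker, and V. V. Flambaum, Phys. Rev. C {\bf 100}, 034318 (2019).
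\bibitem{Yb} D. Antypas {\it et al.}, Nature Phys. {\bf 15}, 120 (2019).
\bibitem{EK} J. Erler and K. S. Kumar, arXiv:2610.04508.
\bibitem{Sm} B. M. Roberts, V. A. Dzuba, C. J. West, and V. V. Flambaum, arXiv:2612.05092.
\bibitem{Sn} V. A. Dzuba, V. V. Flambaum, D. DeMille, J. Wang, and G. Zheng, arXiv:2605.26378.
\bibitem{Ca} A. V. Viatkina, Ch. G. Mertens, B. Ohayon, V. A. Yerokhin, and A. Surzhykov, arXiv:2602.19962.
\bibitem{NS} J. A. Nolen and J. P. Schiffer, Ann. Rev. Nucl. Sci. {\bf 19}, 471 (1969).
\bibitem{AHKS} N. Auerbach, J. H\"ufner, A. K. Kerman, and C. M. Shakin, Phys. Rev. Lett. {\bf 23}, 484 (1969); Rev. Mod. Phys. {\bf 44}, 48 (1972).
\bibitem{RCS} X. Roca-Maza, G. Col\`o, and H. Sagawa, Phys. Rev. Lett. {\bf 120}, 202501 (2018), arXiv:1803.09120.
\bibitem{HPSM} C. J. Horowitz, S. J. Pollock, P. A. Souder, and R. Michaels, Phys. Rev. C {\bf 63}, 025501 (2001).
\bibitem{Bac} P. Baczyk, W. Satu{\l}a, J. Dobaczewski, and M. Konieczka, J. Phys. G {\bf 46}, 03LT01 (2019), arXiv:1801.02506.
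\bibitem{CREX} CREX Collaboration, D. Adhikari {\it et al.}, Phys. Rev. Lett. {\bf 129}, 042501 (2022).
\bibitem{AM} I. Angeli and K. P. Marinova, At. Data Nucl. Data Tables {\bf 99}, 69 (2013).
\end{thebibliography}
\end{document}
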